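\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\oc}{\overline{c}}
\newcommand{\uc}{\underline{c}}
\def\proof{\noindent\textsc{Proof}: }
\def\cq{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf The girth of random towers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from a finite graph, take a random covering of fixed degree, then a random covering of the result, and so on, all permutations being drawn from a transitive group $H$. We show that after $n$ steps the girth is almost surely of order $\log n$, which is doubly logarithmic in the number of vertices. If $|H|$ is odd, the girth divided by $\log n$ converges to an explicit constant. If $|H|$ is even, and in particular for iterated random $2$-lifts, this ratio almost surely has no limit, and its oscillations are described by a random log-periodic function. We also find the exact asymptotics of the probability that a given word in random automorphisms of a rooted tree fixes a vertex at level $n$.
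\end{abstract}

\section{Introduction}

The fixed vertices of a Haar random automorphism of a regular rooted tree form a critical Galton-Watson tree. Ab\'ert and Vir\'ag \cite{AV} deduced from this that the probability of fixing a vertex at level $n$ is asymptotic to a constant times $1/n$. Strengthening a result of Bhattacharjee \cite{Bh}, they also proved that a nontrivial word in independent random automorphisms almost surely fixes only finitely many vertices (Proposition 4.1 in \cite{AV}). Hence the Schreier graphs of the actions on the successive levels have girth tending to infinity.

Our purpose is to find how fast this girth grows, and how fast the fixed vertices of a given word disappear.

Fix $d\geq2$ and a transitive group $H$ of permutations of $[d]=\{1,\ldots,d\}$. A random $H$-lift of a graph with vertex set $V$ is obtained as follows. Orient the edges and choose independent uniform elements $\pi_e\in H$. The new vertex set is $V\times[d]$, and an edge $e$ from $x$ to $x'$ is replaced by $d$ edges, joining $(x,i)$ to $(x',\pi_e(i))$. Let $G$ be a finite connected graph with all degrees at least $2$, which is not a cycle. Loops and multiple edges are allowed. We set $G_0=G$ and let $G_{n+1}$ be a random $H$-lift of $G_n$. We write $\lambda>1$ for the growth rate of the universal cover of $G$, so that $\lambda=q$ if $G$ is $(q+1)$-regular.

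Let $W$ be the compact group of automorphisms of the rooted $d$-ary tree that permute the children of every vertex by an element of $H$. The whole tower $(G_n)$ can be obtained by attaching independent Haar elements of $W$ to the edges of $G$. When $G$ has a single vertex, $G_n$ is the Schreier graph of their action on level $n$.

Towers of $2$-lifts are familiar from the work of Bilu and Linial \cite{BL} on expanders. Random towers were studied by Glasner \cite{Gl} and Silas \cite{Si}, and random lifts are iterated in order to increase the girth in \cite{AE} and \cite{Ho}. Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{GHSSV} bounded the girth of the corresponding Cayley graphs. That is a different problem, since a word must then fix all the vertices of a level. For the graphs $G_n$, the order of growth of the girth does not seem to have been determined, even for $2$-lifts. It has to lie between two known behaviours: a single uniform covering of large degree $N$ has bounded girth in probability (see \cite{Ni}), while the best coverings have girth of order $\log N$ (see \cite{Ho}).

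The answer depends on the parity of $|H|$. In almost sure statements, the constants implied by $O(\cdot)$ may be random.

\begin{theorem}\label{odd}
Assume that $|H|$ is odd. Then, almost surely,
$$\girth(G_n)=\frac{\log n}{\log\lambda}+O\big((\log\log n)^3\big).$$
\end{theorem}

For $\ell\geq1$, let $T(\ell)$ be the first $n$ such that $\girth(G_n)>\ell$.

\begin{theorem}\label{even}
Assume that $|H|$ is even. Almost surely, there is a nondecreasing function $\Phi:\{1,2,\ldots\}\to(0,\infty)$ such that
$$\Phi(2\ell)=2\Phi(\ell)\quad\mbox{and}\quad\log T(\ell)=\Phi(\ell)+O(\log^3\ell).$$
The numbers $\uc=\inf_\ell\Phi(\ell)/\ell$ and $\oc=\sup_\ell\Phi(\ell)/\ell$ satisfy $\log\lambda\leq\uc<\oc\leq2\uc$, and
$$\liminf_{n\to\infty}\frac{\girth(G_n)}{\log n}=\frac1{\oc}\,,\qquad\limsup_{n\to\infty}\frac{\girth(G_n)}{\log n}=\frac1{\uc}\,.$$
Moreover, $\P(\uc>z)>0$ for every $z>0$.
\end{theorem}

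Thus the girth is always of order $\log\log|V(G_n)|$. In the even case, which includes $H=\mathrm{Sym}(d)$ for every $d$, the ratio $\girth(G_n)/\log n$ oscillates forever between two distinct random limits.

We now turn to a single word. For a uniform element of $H$, let $a_j$ be the mean number of cycles of length $j$, and let $\sigma^2>0$ be the variance of the number of fixed points. For $m\geq1$, let $\kappa(m)$ be the number of prime factors of $m$ that divide $|H|$, counted with multiplicity. We set $\alpha(m)=2/\sigma^2$ if $\kappa(m)=0$, and otherwise
$$\alpha(m)=\Big(\frac2{\sigma^2}\sum_pa_p\,\alpha(m/p)\Big)^{1/2},$$
where the sum is over the primes $p$ dividing both $m$ and $|H|$.

\begin{theorem}\label{words}
Let $w=u^m$ be a nontrivial element of a free group, where $m\geq1$ and $u$ is not a proper power. Replace the generators by independent Haar elements of $W$. Then the mean number of vertices of level $n$ fixed by $u$ converges to a limit $\rho(u)\in(0,\infty)$, and
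$$\P(w\mbox{ fixes a vertex at level }n)\sim\rho(u)\,\alpha(m)\,n^{-1/2^{\kappa(m)}}.$$
\end{theorem}

The case where $w$ is a generator is the estimate of \cite{AV} recalled above. On the binary tree, the theorem gives $6/n$ for a commutator, $(2/n)^{1/2}$ for the square of a generator and $(2/n)^{1/4}$ for its fourth power. Fixed points of words have mostly been studied in the opposite regime, where the degree tends to infinity: see \cite{Ni} and \cite{PP} for symmetric groups, and \cite{Sh} for trees of fixed depth.

The parity of $|H|$ enters in the following way. The lifts of a cycle that keep its length form a critical Galton-Watson process. A population of $K$ cycles therefore lasts for about $K$ levels, during which it produces about $K^2$ cycles that are $p$ times longer, where $p$ is the smallest prime dividing $|H|$. On the other hand, the tower contains from its early levels about $\lambda^\ell$ cycles of length at most $\ell$. If $p\geq3$, this second source of cycles dominates. If $p=2$, both are of the same order on a logarithmic scale, and the early fluctuations are never forgotten, as in Darling's theorem on branching processes with infinite mean \cite{Da}.

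Section \ref{prelim} contains the preliminary results. The main one is Proposition \ref{tangles}, which controls the closed paths that are not yet cycles, with constants small enough to be summed over all paths of a given length. Theorems \ref{odd}, \ref{even} and \ref{words} are proved in sections \ref{secodd}, \ref{seceven} and \ref{secwords}. Throughout, $c$ and $C$ are positive constants depending only on $G$ and $H$, whose values may change from line to line.

\section{Preliminaries}\label{prelim}

\subsection{Graphs}

We write $|X|$ for the number of edges of a graph $X$. The rank of a connected graph is the rank of its fundamental group, that is $|X|-|V(X)|+1$. A cycle is a connected $2$-regular subgraph. In a connected graph of rank $r\geq2$ with all degrees at least $2$, the vertices of degree at least $3$ cut the graph into at most $3r-3$ arcs, which we call its branches.

An immersion is a graph morphism that is injective on the oriented edges leaving each vertex. An immersion between connected graphs is injective on fundamental groups, and it is an embedding if it is also surjective on them (see \cite{St}). In particular, if a graph has rank at least $2$, so does its image.

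A $G$-graph is a finite connected graph $J$ given with an immersion into $G$. A lift of $J$ to $G_n$ is a morphism $J\to G_n$ that commutes with the maps to $G$. It is an immersion, and it is determined by the image of any one vertex. We say that a lift is \emph{tangled} if its image has rank at least $2$.

A closed geodesic of length $b$ is a cyclically non-backtracking closed path with $b$ edges, with a starting point and a direction. Equivalently, it is an immersion of the $b$-gon. Either it winds one or more times around a cycle, or it is tangled. A cycle of $G_{n+1}$ projects to a closed geodesic of $G_n$, so $\girth(G_n)$ is nondecreasing.

The non-backtracking matrix of $G$ is irreducible and its Perron eigenvalue is $\lambda$ (see section 2 of \cite{Ho}). Using a positive eigenvector, we see that for every $n$, $k$ and every vertex $x$ of $G_n$,
\begin{equation}\label{paths}
c\lambda^k\leq\#\{\mbox{non-backtracking paths of length $k$ starting from $x$}\}\leq C\lambda^k.
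\end{equation}

\subsection{Cycles and branching processes}

We first recall the description of the orbits of a Haar element $g$ of $W$ given in section 2 of \cite{AV}. Given the orbits on the levels up to $h$, each orbit of level $h$ independently draws a uniform element of $H$. If the orbit has size $j$, every cycle of length $i$ of this element gives one orbit of size $ij$ on level $h+1$.

In particular, the number $Z_h$ of fixed vertices of level $h$ is a critical Galton-Watson process with offspring variance $\sigma^2$. The theorems of Kolmogorov and Yaglom (see Chapter I in \cite{AN}) give
\begin{equation}\label{KY}
\P(Z_h>0)\sim\frac2{\sigma^2h}\qquad\mbox{and}\qquad\P(Z_h\geq h)\geq\frac ch\quad\mbox{for all }h\geq1.
\end{equation}
Note that if $a_j>0$, then every prime factor of $j$ divides $|H|$. Conversely, $a_p>0$ for every prime $p$ dividing $|H|$.

Let $\F_n$ be the $\sigma$-field generated by $G_0,\ldots,G_n$, and let $t$ be a stopping time. Given $\F_t$, on $\{t<\infty\}$, the tower above $G_t$ is described by independent Haar elements of $W$ attached to the edges of $G_t$. For a cycle $\gamma$ of $G_t$, let $g_\gamma$ be their product along $\gamma$, for some choice of starting point and direction. The cycles of $G_{t+h}$ that cover $\gamma$ with degree $j$ correspond to the orbits of size $j$ of $g_\gamma$ on level $h$. Those of degree one are called the \emph{copies} of $\gamma$.

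\begin{lemma}\label{pairwise}
Given $\F_t$, the elements $g_\gamma$ associated with the cycles of $G_t$ are Haar distributed and pairwise independent.
\end{lemma}

\proof A cycle uses each of its edges once, so $g_\gamma$ is Haar distributed. If $\gamma'\neq\gamma$, some edge $e$ belongs to $\gamma'$ and not to $\gamma$. Conditioning on the elements attached to all edges other than $e$ determines $g_\gamma$, and leaves $g_{\gamma'}$ Haar distributed.\cq

\begin{lemma}\label{cheb}
There is a constant $C_1$ with the following property. Choose $K$ distinct cycles of $G_t$ in an $\F_t$-measurable way, and let $h\geq1$. With conditional probability at least $1-C_1h/K$, the graph $G_{t+h}$ contains a copy of one of them, and at least $a_2Kh/2$ cycles that cover one of them with degree two.
\end{lemma}

\proof We have $\E(Z_h)=1$ and $\E(Z_h^2)=1+\sigma^2h$. Let $Z'_h$ be the number of orbits of size two of $g$ on level $h$. Given the first $h$ levels, $Z'_{h+1}$ is a sum of $Z_h+Z'_h$ independent variables bounded by $d$, and has mean $Z'_h+a_2Z_h$. Hence $\E(Z'_h)=a_2h$, and $Z'_h-a_2(Z_0+\cdots+Z_{h-1})$ is a martingale with second moment at most $Ch^2$. It follows that $\E((Z'_h)^2)\leq Ch^3$.

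By Lemma \ref{pairwise}, the two numbers of cycles in the statement have means $K$ and $a_2Kh$, and variances at most $CKh$ and $CKh^3$. We conclude by Chebyshev's inequality, the second assertion being empty if $a_2=0$.\cq

\subsection{Tangled lifts}

\begin{proposition}\label{tangles}
For every $G$-graph $J$ with $s\geq1$ edges and every $n\geq0$, the mean number of tangled lifts of $J$ to $G_n$ is at most
$$d^{-n/2}\exp\big(C\log^3(2s)\big).$$
\end{proposition}

Call a \emph{bicycle} a $G$-graph of rank $2$ with all degrees at least $2$. It is a theta graph, a figure eight, or two disjoint cycles joined by a path. Every $G$-graph of rank at least $2$ contains a bicycle. We will follow a bicycle down the tower, and replace it by a simpler one whenever it ceases to be embedded. A complexity function for words is used in a similar spirit in section 5 of \cite{GHSSV}, with a number of values that is linear in the length. Here it is essential that ours takes only $O(\log^2(2s))$ values.

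We fix $s$ for the rest of this subsection. Let $J$ be a $G$-graph with at most $s$ edges. Order and orient its edges $e_1,e_2,\ldots$ so that each $e_i$ with $i\geq2$ starts at an endpoint of an earlier edge. For a lift $\varphi$ of $J$, let $\Gamma_i$ be the image of the first $i$ edges, and let $\Gamma_0$ be the image of the origin of $e_1$. Let $\Gamma(\varphi)$ be the first $\Gamma_i$ of rank $3$, or the whole image if there is none. Finally, let $\B(J)$ be the set of isomorphism classes of bicycles contained in $\Gamma(\varphi)$, for some lift $\varphi$ to some possible value of some $G_n$.

The next lemma uses the standard way of counting the coincidences along a path, which goes back to Broder and Shamir \cite{BS}.

\begin{lemma}\label{few}
We have $\#\B(J)\leq Cs^6$.
\end{lemma}

\proof The edge $\varphi(e_i)$ leaves a known vertex of $\Gamma_{i-1}$ and covers a known oriented edge of $G$. If $\Gamma_{i-1}$ already contains such an edge, it must be $\varphi(e_i)$. Otherwise $\varphi(e_i)$ is new, and it ends either at a new vertex or at one of at most $s+1$ old vertices. The rank increases only in the last case, and then by one.

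So $\Gamma(\varphi)$ is determined, as a $G$-graph, by at most three pairs made of a step and an old vertex. This leaves at most $Cs^6$ possibilities. After its hanging trees are removed, a graph of rank $2$ or $3$ has at most six branches, and so it contains at most $2^6$ bicycles.\cq

Let $J$ be a bicycle with at most $s$ edges. Let $i(J)$ be the least integer $i$ such that $|J|\leq(9/8)^i$. Say that a cycle of $J$ is \emph{short} if its length is at most $\frac14(9/8)^{i(J)}$, and set
$$\psi(J)=\sum_{\gamma\ \mathrm{short}}\big(1+\lfloor\log_2|\gamma|\rfloor\big).$$
A bicycle has at most three cycles, so $\psi(J)\leq\psi_0:=3(1+\lfloor\log_2s\rfloor)$. The complexity of $J$ is the integer
$$\cx(J)=(\psi_0+1)\,i(J)+\psi(J)\leq C\log^2(2s).$$

\begin{lemma}\label{simpler}
If $\varphi$ is a non-injective lift of a bicycle $J$, then its image contains a bicycle $J'\in\B(J)$ with $\cx(J')<\cx(J)$.
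\end{lemma}

\proof Set $R=(9/8)^{i(J)}$ and $\Gamma=\Gamma(\varphi)$. The rank of $\Gamma$ is $2$ or $3$.

Suppose that it is $3$. Remove the hanging trees of $\Gamma$, and then the interior of its longest branch. At most $5|J|/6\leq8R/9$ edges remain, and one of the remaining components has rank at least $2$. This component contains a bicycle $J'\in\B(J)$, and $i(J')<i(J)$.

Suppose now that the rank is $2$. Then $\Gamma=\varphi(J)$ is itself a bicycle of $\B(J)$, with $|\Gamma|\leq|J|$, and we take $J'=\Gamma$. We may assume that $i(\Gamma)=i(J)$, and we have to prove that $\psi(\Gamma)<\psi(J)$. Let $\mu(e)\geq1$ be the number of preimages of an edge $e$ of $\Gamma$. Since $|\Gamma|>8R/9$, we have
\begin{equation}\label{excess}
\sum_e(\mu(e)-1)=|J|-|\Gamma|<R/9.
\end{equation}
As $J$ has no vertex of degree one, $\mu$ is constant along each branch of $\Gamma$. The longest branch has more than $8R/27$ edges, so $\mu=1$ on it by (\ref{excess}). Remove the interior of this branch from $\Gamma$ and its preimage from $J$, and call the resulting graphs $\Gamma^\circ$ and $J^\circ$. Since $8/27>1/4$, all short cycles of $\Gamma$ and $J$ lie in $\Gamma^\circ$ and $J^\circ$.

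Every component of $\Gamma^\circ$ has rank one. The map $\varphi$ is an immersion of $J^\circ$ onto $\Gamma^\circ$, so every component of $J^\circ$ has rank at most one. Since $J^\circ$ has Euler characteristic zero, all its components have rank exactly one. Each cycle of $J^\circ$ therefore winds around a cycle of $\Gamma^\circ$. For a cycle $\gamma$ of $\Gamma^\circ$, let $\Delta(\gamma)\geq1$ be the sum of the degrees of the cycles of $J^\circ$ above it.

If $\Delta(\gamma)=1$ for all $\gamma$, then there is a single component of $J^\circ$ above each component of $\Gamma^\circ$, and it is mapped isomorphically on fundamental groups. In that case $\varphi$ would be injective. So $\Delta(\gamma)\geq2$ for some $\gamma$.

For every such $\gamma$, (\ref{excess}) gives
$$\Delta(\gamma)|\gamma|\leq2(\Delta(\gamma)-1)|\gamma|<2R/9<R/4,$$
so that $\gamma$ and all the cycles above it are short. Either there are two cycles above $\gamma$, or there is one of length at least $2|\gamma|$. In both cases, they contribute strictly more to $\psi(J)$ than $\gamma$ does to $\psi(\Gamma)$. When $\Delta(\gamma)=1$, the two contributions are equal. Hence $\psi(\Gamma)<\psi(J)$.\cq

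We can now prove Proposition \ref{tangles}. For a bicycle $J$, let $I_n(J)$ be the mean number of injective lifts of $J$ to $G_n$. An injective lift to $G_{n+1}$ projects to a lift $\varphi$ to $G_n$, and we distinguish two cases.

If $\varphi$ is injective, the mean number of lifts above it is $1/d$. Indeed, a spanning tree of $J$ has $d$ lifts above $\varphi$, and by transitivity each of the two other edges independently closes correctly with probability $1/d$.

If $\varphi$ is not injective, there are at most $d$ lifts above it, and Lemma \ref{simpler} applies. A given vertex of $G_n$ lies in the image of at most $s+1$ lifts of $J$. Therefore
$$I_{n+1}(J)\leq\frac1d\,I_n(J)+d(s+1)\sum_{J'\in\B(J),\ \cx(J')<\cx(J)}I_n(J').$$
Let $M_k(n)$ be the maximum of $d^nI_n(J)$ over the bicycles with at most $s$ edges and complexity at most $k$, with $\max\emptyset=0$. Then $M_k(0)\leq1$ and, by Lemma \ref{few},
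$$M_k(n+1)\leq M_k(n)+Cs^7M_{k-1}(n).$$
By induction on $k$, we get $M_k(n)\leq(1+Cs^7n)^k$.

Finally, let $J$ be any $G$-graph with $s$ edges. The image of a tangled lift of $J$ contains a member of $\B(J)$. So the mean number of tangled lifts is at most
$$Cs^7\,d^{-n}(1+Cs^7n)^{\Lambda},\qquad\mbox{where }\Lambda=C\log^2(2s).$$
Since $1+Cs^7n\leq(1+Cs^7)(1+n)$ and $(1+n)^\Lambda d^{-n/2}\leq\exp(C\Lambda\log(2+\Lambda))$, the proposition follows.\cq

\section{Proof of Theorem \ref{odd}}\label{secodd}

No assumption is made on the parity of $|H|$ until the end of this section. Let $N_n(b)$ be the number of cycles of length $b$ in $G_n$, and let $D_n(b)$ be the number of tangled closed geodesics of length $b$. By (\ref{paths}) and Proposition \ref{tangles},
\begin{equation}\label{D}
\E(D_n(b))\leq\lambda^b\,d^{-n/2}\exp\big(C\log^3(2b)\big).
\end{equation}
Let $T_b$ be the least $n\geq0$ such that $N_{n'}(b)=0$ for all $n'\geq n$, so that $T(\ell)=\max_{b\leq\ell}T_b$. We set
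$$Y_b=\sup_nN_n(b),\qquad\tau_b=\log(1+T_b),\qquad y_b=\log(1+Y_b).$$

\subsection{Lifetimes and population sizes}

In this subsection, $j$ ranges over the divisors of $b$ such that $j\geq2$ and $a_j>0$. A maximum over an empty range is $0$.

\begin{proposition}\label{ineq}
Almost surely, all $\tau_b$ and $y_b$ are finite, and there is a finite $A$ such that, for every $b\geq1$,
\begin{description}
\item[(a)] $y_b\leq\tau_b+A\log(2b)$,
\item[(b)] $\tau_b\leq\max\big\{b\log\lambda+A\log^3(2b),\ \max_j(\tau_{b/j}+y_{b/j})+A\log(2b)\big\}$,
\item[(c)] $y_{2b}\geq2y_b-A\log(2b)$, if $|H|$ is even.
\end{description}
\end{proposition}

\proof Say that a cycle of $G_n$ is a \emph{founder} if $n=0$ or if it is not a copy of a cycle of $G_{n-1}$. Every cycle is a founder or a copy of one. Let $F_b$ be the number of founders of length $b$ in the whole tower. The projection to $G_{n-1}$ of a founder of $G_n$ either is tangled, or winds $j$ times around a cycle of length $b/j$. Hence
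$$F_b\leq N_0(b)+d\sum_nD_n(b)+d\sum_jT_{b/j}Y_{b/j}.$$
The copies of any cycle die out almost surely. So by (\ref{D}) and induction on $b$, the variables $F_b$, $T_b$ and $Y_b$ are almost surely finite.

By (\ref{D}), Markov's inequality and the Borel-Cantelli lemma, almost surely for all large $b$, we have $\sum_nD_n(b)\leq\lambda^b\exp(C\log^3(2b))$, and $D_n(b)=0$ for all $n\geq Cb$. Set
$$f_b=\max\big\{b\log\lambda+C\log^3(2b),\ \max_j(\tau_{b/j}+y_{b/j})\big\}.$$
For large $b$, there are thus at most $Ce^{f_b}$ founders of length $b$, and they all appear before level $Ce^{f_b}$.

List the founders of length $b$ in order of appearance, breaking ties by a deterministic rule. The level of the $i$-th one is a stopping time. By (\ref{KY}), the probability that it exists and still has a copy $\lceil b^2i\log^2(2i)\rceil$ levels later is at most $C/(b^2i\log^2(2i))$. This is summable in $(b,i)$. So, almost surely for all large $b$,
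\begin{equation}\label{raw1}
\tau_b\leq f_b+2\log b+2\log(1+f_b)+C.
\end{equation}

In the other direction, for $i\geq1$, consider the first level at which there are at least $2^i$ cycles of length $b$. Set $x=2^i/(b^2i^2)$. If $x\geq1$, apply Lemma \ref{cheb} at this level with $K=2^i$ and $h=\lfloor x\rfloor$. The probability of failure is at most $C_1/(b^2i^2)$, which is again summable. So, almost surely for all large $b$ and all $i$ with $2^i\leq Y_b$, we have $1+T_b\geq x$ and, if $|H|$ is even, $1+Y_{2b}\geq cx^2$. These two bounds are trivial when $x<1$. Taking $i=\lfloor\log_2Y_b\rfloor$, we get
\begin{align}
\tau_b&\geq y_b-2\log b-2\log(1+y_b)-C,\label{raw2}\\
y_{2b}&\geq2y_b-4\log b-4\log(1+y_b)-C\qquad\mbox{if $|H|$ is even}.\label{raw3}
\end{align}
This also holds when $Y_b\leq1$.

It remains to bound the logarithmic terms. By (\ref{raw1}) and (\ref{raw2}), we have $\tau_b\leq1.1f_b+O(\log(2b))$ and $y_b\leq1.1\tau_b+O(\log(2b))$. Hence $\tau_b\leq O(b)+3\max_{b'\leq b/2}\tau_{b'}$, and an induction gives $\tau_b=O(b^2)$. Then $y_b$ and $f_b$ are $O(b^2)$ as well, and (a), (b), (c) follow from (\ref{raw2}), (\ref{raw1}), (\ref{raw3}) respectively.\cq

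\subsection{The cycles of the first levels}

\begin{lemma}\label{many}
There is a constant $C_2$ such that, for all large integers $L$ and $t=\lceil C_2\log^3L\rceil$, the following two properties hold with probability at least $1-L^{-2}$.
\begin{description}
\item[(i)] There is $b$ with $2L-C\log^3L\leq b\leq2L$ and $N_t(b)\geq c\lambda^b/b$.
\item[(ii)] $\sum_bN_t(b)\lambda^{-b}\geq c\log L$.
\end{description}
\end{lemma}

\proof Let $V$ be the number of vertices of $G_t$, so that $\log V=O(\log^3L)$. Let $X(b)$ be the number of closed geodesics of length $b$ in $G_t$, and let $k$ be an integer in $[\sqrt L,L]$. We count the pairs $(P,P')$ of non-backtracking paths of length $k$ in $G_t$ with the same initial vertex and the same final vertex.

By (\ref{paths}) and the Cauchy-Schwarz inequality, each initial vertex gives at least $c\lambda^{2k}/V$ pairs, so there are at least $c\lambda^{2k}$ in all. At most $CV\lambda^k$ of them have $P=P'$. If $P\neq P'$, remove their longest common initial and final segments. This leaves two paths of the same length $j\geq1$, with the same endpoints, different first edges and different last edges. Together they form a closed geodesic of length $2j$. Given this geodesic, there are at most $C(k-j+1)\lambda^{k-j}$ choices for the removed segments. Setting $\omega_i=(i+1)\lambda^{-i}$, we obtain
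\begin{equation}\label{CS}
\sum_{j=1}^k\omega_{k-j}\,\lambda^{-2j}X(2j)\geq c-CV\lambda^{-k}.
\end{equation}

Among the closed geodesics of length $2j$, exactly $4jN_t(2j)$ go once around a cycle, and $D_t(2j)$ are tangled. The others wind at least twice around a cycle, so there are at most $CV\lambda^j$ of them. Their contribution to the left-hand side of (\ref{CS}) is at most $CVk^2\lambda^{-k}$, which tends to $0$ uniformly in $k$ as $L\to\infty$.

By (\ref{D}), if $C_2$ is large enough, the mean of $\sum_{b\leq2L}\lambda^{-b}D_t(b)$ is at most $L^{-3}$. So this sum is at most $1/L$ with probability at least $1-L^{-2}$. On this event, if $L$ is large,
\begin{equation}\label{weighted}
\sum_{j=1}^k\omega_{k-j}\,j\,N_t(2j)\,\lambda^{-2j}\geq c\qquad\mbox{for every integer }k\in[\sqrt L,L].
\end{equation}

Take $k=L$. Since $jN_t(2j)\leq CV\lambda^{2j}$, the terms with $L-j$ larger than a suitable multiple of $\log V$ contribute less than $c/2$. As $\sum_i\omega_i<\infty$, this gives (i). To get (ii), divide (\ref{weighted}) by $k$, sum over $k$, and use the bound $\sum_{k\geq j}\omega_{k-j}\,j/k\leq\sum_i\omega_i$.\cq

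\subsection{The growth of the girth}

Set $\tau(\ell)=\max_{b\leq\ell}\tau_b=\log(1+T(\ell))$ and $y(\ell)=\max_{b\leq\ell}y_b$, with $\tau(0)=y(0)=0$. Let $p$ be the smallest prime dividing $|H|$. Combine Proposition \ref{ineq} with Lemma \ref{many} (i) and the Borel-Cantelli lemma. After enlarging $A$, we have almost surely, for every $\ell\geq1$,
\begin{gather}
\ell\log\lambda-A\log^3(2\ell)\leq y(\ell)\leq\tau(\ell)+A\log(2\ell),\label{low}\\
\tau(\ell)\leq\max\big\{\ell\log\lambda+A\log^3(2\ell),\ \tau(\lfloor\ell/p\rfloor)+y(\lfloor\ell/p\rfloor)+A\log(2\ell)\big\}.\label{up}
\end{gather}

We now assume that $|H|$ is odd, so that $p\geq3$. The second term of the maximum in (\ref{up}) is then at most $2\tau(\lfloor\ell/3\rfloor)+2A\log(2\ell)$. An induction gives $\tau(\ell)=O(\ell)$. The upper limit $z$ of $\tau(\ell)/\ell$ is therefore finite and satisfies $z\leq\max\{\log\lambda,2z/3\}$, so $z\leq\log\lambda$. Consequently the first term of the maximum is the larger one for all large $\ell$. Together with (\ref{low}), this shows that
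$$\log T(\ell)=\ell\log\lambda+O(\log^3\ell).$$
The girth $\ell_n$ of $G_n$ tends to infinity and satisfies $T(\ell_n-1)\leq n<T(\ell_n)$. Thus $\log n=\ell_n\log\lambda+O(\log^3\ell_n)$, and Theorem \ref{odd} follows.\cq

\section{Proof of Theorem \ref{even}}\label{seceven}

In this section $|H|$ is even, so that $p=2$ and $a_2>0$.

\subsection{The function $\Phi$}

Proposition \ref{ineq} (c) gives
\begin{equation}\label{double}
y(\ell)\geq2y(\lfloor\ell/2\rfloor)-A\log(2\ell).
\end{equation}
Set $\delta(\ell)=\tau(\ell)-y(\ell)$. We compare the two terms of the maximum in (\ref{up}) with the lower bounds on $y(\ell)$ in (\ref{low}) and (\ref{double}) respectively. This gives
$$-A\log(2\ell)\leq\delta(\ell)\leq\max\big\{2A\log^3(2\ell),\ \delta(\lfloor\ell/2\rfloor)+2A\log(2\ell)\big\}.$$
Iterating the upper bound, we get $\delta(\ell)=O(\log^3(2\ell))$. It then follows from (\ref{low}), (\ref{up}) and (\ref{double}) that
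$$\tau(2\ell)=2\tau(\ell)+O(\log^3(2\ell)).$$
Hence the limit
\begin{equation}\label{Phi}
\Phi(\ell)=\lim_{k\to\infty}2^{-k}\tau(2^k\ell)=\lim_{k\to\infty}2^{-k}y(2^k\ell)
\end{equation}
exists, and
$$|\Phi(\ell)-\tau(\ell)|=O\Big(\sum_{k\geq0}2^{-k}\log^3(2^{k+1}\ell)\Big)=O(\log^3(2\ell)).$$

The function $\Phi$ is nondecreasing and satisfies $\Phi(2\ell)=2\Phi(\ell)$. These two properties imply that $\oc\leq2\uc<\infty$, and (\ref{low}) gives $\uc\geq\log\lambda$. Since $\Phi(\ell)/\ell$ is unchanged when $\ell$ is doubled, we also have
$$\uc=\liminf_{\ell\to\infty}\frac{\log T(\ell)}{\ell},\qquad\oc=\limsup_{\ell\to\infty}\frac{\log T(\ell)}{\ell}.$$

The girth $\ell_n$ of $G_n$ satisfies $T(\ell_n-1)\leq n<T(\ell_n)$, so all limit points of $(\log n)/\ell_n$ lie in $[\uc,\oc]$. Both endpoints are limit points, because $\ell_n>\ell$ when $n=T(\ell)$, and $\ell_n\leq\ell$ when $n=T(\ell)-1$. This proves the formulas for the lower and upper limits of $\ell_n/\log n$. It remains to show that $\uc<\oc$ and that $\uc$ is unbounded.

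\subsection{Cycles with a large progeny}

Let $\gamma$ be a cycle of $G_t$ and $z\geq0$. We write $\mathcal{E}(\gamma,z)$ for the following event: for every $k\geq0$, some level of the tower contains at least $\exp(2^kz)$ cycles that cover $\gamma$ with degree $2^k$. Given $\F_t$, this event depends only on $g_\gamma$. By (\ref{Phi}), it implies that $\Phi(|\gamma|)\geq z$.

\begin{lemma}\label{lucky}
We have $\P(\mathcal{E}(\gamma,z)\mid\F_t)\geq ce^{-z}$.
\end{lemma}

\proof Let $B\geq1$ be a large constant, and set
$$K_k=\big\lceil B\,2^{k+1}\exp(2^kz)\big\rceil,\qquad h_k=\big\lfloor K_k/(2^{k+2}C_1)\big\rfloor.$$
If $B\geq2C_1$, then $h_k\geq1$ and $h_k\geq K_k/(2^{k+3}C_1)$. If moreover $B\geq32C_1/a_2$, then $a_2K_kh_k/2\geq K_{k+1}$.

By (\ref{KY}), with probability at least $c/K_0$, the cycle $\gamma$ has at least $K_0$ copies at level $t+K_0$. Suppose that at some level there are $K_k$ cycles covering $\gamma$ with degree $2^k$. By Lemma \ref{cheb}, there are $K_{k+1}$ cycles covering it with degree $2^{k+1}$ after $h_k$ further levels, except with conditional probability at most $2^{-k-2}$. So all the steps succeed with probability at least $c/(2K_0)$.\cq

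Applying the lemma to a fixed cycle of $G$, we see that $\P(\oc>z)>0$ for every $z$. The same then holds for $\uc$, since $\uc\geq\oc/2$.

\begin{proposition}\label{above}
Almost surely, $\oc>\log\lambda$.
\end{proposition}

\proof Let $L$ and $t$ be as in Lemma \ref{many}. Count the cycles $\gamma$ of $G_t$ for which $\mathcal{E}(\gamma,|\gamma|\log\lambda+1)$ occurs. If there is at least one, then $\oc>\log\lambda$. Given $\F_t$, these events are pairwise independent by Lemma \ref{pairwise}, so the variance of the count is at most its mean. By Lemma \ref{lucky}, this mean is at least $c\sum_bN_t(b)\lambda^{-b}$. Chebyshev's inequality and Lemma \ref{many} (ii) give
$$\P(\oc\leq\log\lambda)\leq L^{-2}+C/\log L,$$
and we let $L\to\infty$.\cq

\subsection{The oscillations}

The rest of the argument is deterministic. By Proposition \ref{above}, we can choose $c_1$ and $c_2$ such that
$$\max\{\log\lambda,\,2\oc/3\}<c_1<c_2<\oc.$$
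In Proposition \ref{ineq} (b), the terms with $j\geq3$ are at most
$$2\tau(\lfloor b/3\rfloor)+2A\log(2b)\leq(2\oc/3+o(1))\,b.$$
So for all large $b$, we have $\tau_b\leq c_1b$ if $b$ is odd, and
$$\frac{\tau_b}b\leq\max\Big\{c_1,\ \frac{\tau_{b/2}}{b/2}+\frac{2A\log(2b)}b\Big\}$$
if $b$ is even. It follows that there is an integer $M$ such that, for every odd $m\geq M$ and every $k\geq0$,
$$\frac{\tau_{2^km}}{2^km}\leq c_1+\sum_{i\geq1}\frac{2A\log(2^{i+1}m)}{2^im}\leq c_2.$$

Each interval $[2^k,2^{k+1})$ contains at most $M$ integers whose odd part is less than $M$. Hence there are $\varepsilon>0$ and infinitely many $\ell$ such that $[(1-\varepsilon)\ell,\ell]$ contains no such integer. For these $\ell$,
$$\tau(\ell)\leq\max\big\{c_2\ell,\ \tau(\lfloor(1-\varepsilon)\ell\rfloor)\big\}.$$
Therefore $\uc\leq\max\{c_2,(1-\varepsilon)\oc\}<\oc$, which completes the proof of Theorem \ref{even}.\cq

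\section{Proof of Theorem \ref{words}}\label{secwords}

\subsection{Powers of a generator}

Let $q_n(m)$ be the probability that $g^m$ fixes a vertex at level $n$, where $g$ is a Haar element of $W$. It is nonincreasing in $n$, and $q_n(m')\leq q_n(m)$ when $m'$ divides $m$. This is the survival probability of a decomposable critical branching process, and the next estimate is of the type obtained by Foster and Ney \cite{FN}. We include a proof, which gives the constant.

\begin{lemma}\label{power}
As $n\to\infty$, we have $q_n(m)\sim\alpha(m)\,n^{-1/2^{\kappa(m)}}$.
\end{lemma}

\proof Conditioning on the first level gives
\begin{equation}\label{rec}
1-q_{n+1}(m)=\E\Big(\prod_o\big(1-q_n(m/|o|)\big)\Big),
\end{equation}
where $o$ ranges over the cycles of a uniform element of $H$ whose length divides $m$. We argue by induction on $\kappa(m)$. If $\kappa(m)=0$, only fixed points appear in the product, and the result is (\ref{KY}).

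Suppose that $\kappa(m)\geq1$, and set $\theta=2^{-\kappa(m)}$ and $x_n=q_n(m)$. The orbits of $g$ of any given size die out almost surely, by induction on the size, so $x_n\to0$. If $j\geq2$ divides $m$ and $a_j>0$, then $\kappa(m/j)\leq\kappa(m)-1$, with equality exactly when $j$ is prime. The induction hypothesis thus gives
$$\varepsilon_n:=\sum_{j\geq2,\ j\mid m}a_j\,q_n(m/j)\sim\frac{\sigma^2}2\,\alpha(m)^2\,n^{-2\theta}.$$
Expanding the product in (\ref{rec}), we get
$$x_{n+1}=x_n-\big(\sigma^2/2+o(1)\big)x_n^2+(1+o(1))\varepsilon_n.$$
Since $\theta<1$, the sequence $v_n=n^\theta x_n$ satisfies
$$v_{n+1}-v_n=n^{-\theta}\Big(\frac{\sigma^2}2\big(\alpha(m)^2-v_n^2\big)+o(1+v_n^2)\Big).$$
These increments are $o(1+v_n)$, because $n^{-\theta}v_n=x_n\to0$. Outside any neighbourhood of $\alpha(m)$ and for large $n$, they point towards $\alpha(m)$ and have size at least a constant times $n^{-\theta}$. As $\sum n^{-\theta}=\infty$, we conclude that $v_n\to\alpha(m)$.\cq

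\subsection{General words}

We may assume that $u$ is cyclically reduced and that there are at least two generators. Let $G$ be the graph with one vertex and one loop for each generator. Then $u$ and $w$ are closed geodesics of $G$, and the vertices of level $n$ that they fix correspond to their closed lifts to $G_n$.

Since $u$ is not a proper power, a closed lift of $u$ either is tangled or goes exactly once around a cycle. In the second case we call it \emph{simple}. Let $S_n$ be the number of simple lifts of $u$ to $G_n$. Distinct simple lifts have distinct images. Indeed, the cyclic word $u$ has no rotational symmetry because it is not a proper power, and no reflection symmetry because it is reduced.

\begin{lemma}\label{rho}
The sequence $\E(S_n)$ is nondecreasing and converges to a limit $\rho(u)\in(0,\infty)$. This is also the limit of the mean number of closed lifts of $u$ to $G_n$.
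\end{lemma}

\proof A simple lift to $G_n$ has on average one closed lift above it in $G_{n+1}$, and all such lifts are simple. A tangled lift has at most $d$ lifts above it. By Proposition \ref{tangles}, the mean number of tangled lifts is summable in $n$. This proves everything except that $\rho(u)>0$.

Let $\pi\in H$ have prime order $p$, and let $i\in[d]$ be moved by $\pi$. Suppose that $u$ has a tangled lift to $G_n$, with image $\Gamma$. As $\Gamma$ has rank at least $2$, there is a nontrivial homomorphism from its fundamental group to $\langle\pi\rangle\simeq\mathbb{Z}/p\mathbb{Z}$ that kills the lift of $u$. With positive probability, the permutations chosen on the edges of $\Gamma$ realize this homomorphism. In that case, the lift of $u$ to $G_{n+1}$ that starts on sheet $i$ is closed.

The image $\Gamma'$ of this lift has more vertices than $\Gamma$. Otherwise $\Gamma'\to\Gamma$ would be an isomorphism, and the image of our homomorphism would fix $i$. The number of vertices cannot exceed the length of $u$. So after finitely many such steps we reach a simple lift, with positive probability.\cq

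We now complete the proof of Theorem \ref{words}. Let $P_n$ be the probability that $w$ has a closed lift to $G_n$, and fix a level $t$. Given $\F_t$, each of the $S_t$ simple lifts of $u$ gives rise to a closed lift of $w$ to $G_n$ with probability $q_{n-t}(m)$. These events are pairwise independent by Lemma \ref{pairwise}, and $S_t\leq d^t$. By the Bonferroni inequality,
$$P_n\geq\E(S_t)\,q_{n-t}(m)-d^{2t}q_{n-t}(m)^2.$$
Hence $\liminf P_n/q_n(m)\geq\E(S_t)$.

For the upper bound, let $U_k$ be the number of tangled closed lifts of $w$ to $G_k$. A closed lift of $w$ that is not tangled winds around a cycle on which one reads $u^j$, for some divisor $j$ of $m$. The conditional probability that $w$ has a closed lift above this cycle $h$ levels later is $q_h(m/j)$. Here $j$ is the size of an orbit of an element of $W$, so its prime factors divide $|H|$. If $j>1$, Lemma \ref{power} thus gives $q_h(m/j)=o(q_h(m))$.

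Consider a closed lift of $w$ to $G_n$, and its projections to the lower levels. There are three possibilities: the projection is not tangled at level $t$, or it first ceases to be tangled at a level in $(t,n/2]$, or it is still tangled at level $\lfloor n/2\rfloor$. Accordingly, as $n\to\infty$,
$$P_n\leq\big(\E(S_t)+o(1)\big)q_{n-t}(m)+d\,q_{\lfloor n/2\rfloor}(m)\sum_{k\geq t}\E(U_k)+\E(U_{\lfloor n/2\rfloor}).$$
By Proposition \ref{tangles}, $\E(U_k)$ decays exponentially. Using Lemma \ref{power}, we obtain
$$\limsup_{n\to\infty}\frac{P_n}{q_n(m)}\leq\E(S_t)+2d\sum_{k\geq t}\E(U_k).$$
Letting $t\to\infty$ gives $P_n\sim\rho(u)\,q_n(m)$, which is the desired result.\cq

Let us finally check the examples of the introduction. On the binary tree, $\sigma^2=1$ and $a_2=1/2$, so $\alpha(2^k)=2^{1/2^k}$. Clearly $\rho(u)=1$ when $u$ is a generator. The group $W$ has $n+1$ orbits on pairs of vertices of level $n$. Its permutation character on this level is therefore a sum of $n+1$ irreducible characters, of degrees $1,1,2,\ldots,2^{n-1}$. By the Frobenius formula, the mean value of an irreducible character $\chi$ at a random commutator is $1/\chi(1)$. So $\rho(u)=1+\sum_{k\geq0}2^{-k}=3$ when $u$ is the commutator of two generators.

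\end{document}
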